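\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cpni}{\cP^n_0}
\newcommand{\1}{\mathbf{1}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\sln}{\operatorname{SL}(n)}
\newcommand{\relint}{\operatorname{relint}}
\newcommand{\aff}{\operatorname{aff}}

\begin{document}

\title{SL$(n)$ invariant valuations on polytopes without triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short, self-contained proof is given of the Ludwig--Reitzner classification of $\sln$ invariant valuations on convex polytopes in $\R^n$ and on those containing the origin. It combines hyperplane cuts with induction on $n$ and uses neither triangulations nor an extension theorem for valuations.
\end{abstract}

\maketitle

\section{Introduction}

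The problem of finding all additive invariants of convex sets under a given group goes back to Blaschke \cite{Blaschke}. Additivity is meant in the following sense: a real function $\Psi$ on a family $\mathcal S$ of sets is a \emph{valuation} if
\begin{equation}\label{val}
\Psi(P\cup Q)+\Psi(P\cap Q)=\Psi(P)+\Psi(Q)
\end{equation}
as soon as all four sets belong to $\mathcal S$. Blaschke showed that volume, $V_n$, and the Euler characteristic, $V_0$, span the continuous valuations on convex bodies that are invariant under translations and the special linear group $\sln$. For polytopes, Ludwig and Reitzner \cite{LR} solved the problem with neither continuity nor translation invariance assumed. The purpose of this note is to give a simpler proof of their two theorems.

Let $n\ge2$. We write $\cP^n$ for the set of non-empty convex polytopes in $\R^n$, on which $V_0=1$, and $\cpni$ for the set of those containing the origin. A \emph{Cauchy function} is a map $\psi:[0,\infty)\to\R$ with $\psi(s+t)=\psi(s)+\psi(t)$ for all $s,t\ge0$. We put
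$$\varepsilon(P)=(-1)^{\dim P}\,\1_{\relint P}(0),$$
where $\1_A$ is the indicator function of $A$ and $\relint P$ is the interior of $P$ in its affine hull, $\aff P$.

\begin{theorem}[Ludwig \& Reitzner]\label{th:1}
The $\sln$ invariant valuations on $\cpni$ are precisely the functionals
$$\Psi(P)=c_0\,V_0(P)+c_0'\,\varepsilon(P)+\psi\big(V_n(P)\big),$$
where $c_0,c_0'\in\R$ and $\psi$ is a Cauchy function.
\end{theorem}

On $\cP^n$, two further terms appear. Let $[0,P]$ denote the convex hull of $\{0\}\cup P$.

\begin{theorem}[Ludwig \& Reitzner]\label{th:2}
The $\sln$ invariant valuations on $\cP^n$ are precisely the functionals
$$\Psi(P)=c_0\,V_0(P)+c_0'\,\varepsilon(P)+\psi\big(V_n(P)\big)+d_0\,\1_P(0)+\phi\big(V_n([0,P])\big),$$
where $c_0,c_0',d_0\in\R$ and $\phi,\psi$ are Cauchy functions.
\end{theorem}

For the resulting classifications of measurable, upper semicontinuous and continuous valuations, see \cite{LR}.

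The proof in \cite{LR} first determines $\Psi$ on simplices. It passes to polytopes by means of a lemma of Haberl \cite{Haberl}, the extension of valuations to finite unions of polytopes (Volland \cite{Volland}), and triangulations of polytopes and of their facets visible from the origin. For Theorem~\ref{th:2}, the cases $\dim P\le n-2$, $\dim P=n-1$ and $\dim P=n$ are treated separately. The more general theorems of Tang, Li and Leng \cite{TLL} for $n\ge3$ also rest on a reduction to simplices.

Our proof needs none of these tools, because it stops at pyramids over arbitrary polytopes. Two short inductions on the number of defining inequalities show that a valuation is determined by its values on $\{0\}$, on the polytopes $F$ lying in hyperplanes that miss the origin, and on the pyramids $[0,F]$. On such a hyperplane, $\sln$ induces all translations and all of $\SL(n-1)$. So the values on $F$ and $[0,F]$ can be read off from Theorem~\ref{th:1} in dimension $n-1$. Cauchy's equation is derived only once, for intervals on a line.

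Several ingredients have precedents. Lemma~\ref{le:hull} is known; see Parapatits \cite[Section~3]{Parapatits}. Lemmas~\ref{le:pyramid} and~\ref{le:base} take the place of the reductions to simplices in \cite{Haberl,LR,Parapatits}. Successive hyperplane cuts were used to prove uniqueness of valuations in \cite{LRmoves}, by way of Tverberg's theorem \cite{Tverberg} on cutting a polytope into simplices. Induction on $n$ through double pyramids occurs in work on polytopes with the origin in their interiors \cite{HP}, and the passage from a simplex to its facet opposite the origin is used in \cite{TLL}. Finally, formula \eqref{blaschke} below is the well-known polytopal form of Blaschke's theorem (see \cite[Section~3]{LM} for a proof by dissection into simplices). We do not assume it, but obtain it within the induction.

\section{Notation and Preliminaries}

We use only elementary facts about convex sets, chiefly that polytopes are the bounded intersections of finitely many closed half-spaces (see \cite{Schneider}). Every valuation is given the value $0$ on the empty set. This is no restriction, since two non-empty polytopes with convex union always meet.

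For a linear form $\ell$ on $\R^n$ and $t\in\R$, we abbreviate $\{x:\ell(x)\le t\}$ by $\{\ell\le t\}$, and similarly for $=$ and $\ge$. By \eqref{val}, a valuation on $\cP^n$ satisfies
\begin{equation}\label{cut}
\Psi(P)+\Psi(P\cap\{\ell=t\})=\Psi(P\cap\{\ell\le t\})+\Psi(P\cap\{\ell\ge t\}).
\end{equation}
For $t=0$, this also holds for valuations on $\cpni$.

We call $F\in\cP^n$ a \emph{base} if $F\subset\{\ell=1\}$ for some linear form $\ell$. A base may have any dimension from $0$ to $n-1$. The pyramid $[0,F]$ then has positive dimension and has the origin as a vertex, so that $\varepsilon([0,F])=0$.

\begin{lemma}\label{le:hull}
If $\Psi$ is an $\sln$ invariant valuation on $\cpni$, then $P\mapsto\Psi([0,P])$ is an $\sln$ invariant valuation on $\cP^n$.
\end{lemma}

\begin{proof}
Invariance is clear. Let $P,Q,P\cup Q\in\cP^n$. Since $[0,P]$ is the union of the segments $[0,p]$ with $p\in P$, we have $[0,P]\cup[0,Q]=[0,P\cup Q]$ and $[0,P]\cap[0,Q]\supset[0,P\cap Q]$. It remains to reverse this inclusion. Let $x\ne0$ lie in $[0,P]\cap[0,Q]$. The ray $\{sx:s\ge1\}$ meets both $P$ and $Q$, and its intersection with $P\cup Q$ is connected. Hence it meets $P\cap Q$, that is, $x\in[0,P\cap Q]$.
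\end{proof}

\section{Proof of Theorem \ref{th:1}}

The functionals $V_0$, $\psi\circ V_n$ and $\varepsilon$ are $\sln$ invariant, and the first two are clearly valuations. So the following lemma from \cite{LR}, which we prove for completeness, shows that the functionals in the theorem are invariant valuations.

\begin{lemma}\label{le:eps}
The functional $\varepsilon$ is a valuation on $\cP^n$.
\end{lemma}

\begin{proof}
Let $P,Q$ and $U=P\cup Q$ be in $\cP^n$. We may assume that neither of $P,Q$ contains the other. Then $U\setminus Q\subset P$ and $U\setminus P\subset Q$ are non-empty and open in $U$, so $P$, $Q$ and $U$ have the same affine hull.

Suppose that there is $z\in\relint P\cap\relint Q$. Then $\dim(P\cap Q)=\dim U$ and $\relint(P\cap Q)=\relint P\cap\relint Q$. Every point of $\relint U$ lies on a half-open segment $[z,y)$ with $y\in U$, and this segment is contained in $\relint P$ or in $\relint Q$. Thus $\relint U=\relint P\cup\relint Q$, and \eqref{val} follows.

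If there is no such $z$, a hyperplane of $\aff U$ separates $P$ from $Q$, and they are the two parts into which it cuts $U$. Then $\dim(P\cap Q)=\dim U-1$, and $\relint U$ is the disjoint union of $\relint P$, $\relint Q$ and $\relint(P\cap Q)$. Again \eqref{val} follows.
\end{proof}

For the converse, we first reduce to pyramids. No invariance is needed for this.

\begin{lemma}\label{le:pyramid}
If a valuation $\Psi$ on $\cpni$ vanishes on $\{0\}$ and on $[0,F]$ for every base $F$, then $\Psi=0$.
\end{lemma}

\begin{proof}
Every $P\in\cpni$ is defined by finitely many inequalities $\ell\le t$ with $t\ge0$. Collecting those with $t=0$ and rescaling the others, we write
$$P=C\cap\{\ell_1\le1\}\cap\dots\cap\{\ell_m\le1\},$$
where $C$ is a polyhedral cone with apex $0$ (possibly $\R^n$) and $m\ge1$. Redundant inequalities are allowed. We use induction on $m$.

Let $m=1$. As $P$ is bounded, $\ell_1$ is positive on $C\setminus\{0\}$. So either $P=\{0\}$, or $P=[0,F]$ for the base $F=P\cap\{\ell_1=1\}$. Thus $\Psi(P)=0$.

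Let $m\ge2$. By \eqref{cut},
$$\Psi(P)=\Psi(P\cap\{\ell_1\le\ell_2\})+\Psi(P\cap\{\ell_1\ge\ell_2\})-\Psi(P\cap\{\ell_1=\ell_2\}).$$
In each of the three polytopes on the right, the new condition can be absorbed into $C$, and it makes one of the inequalities $\ell_1\le1$, $\ell_2\le1$ superfluous. All three terms therefore vanish by the induction hypothesis.
\end{proof}

The next lemma carries the induction on $n$.

\begin{lemma}\label{le:step}
Suppose that $n=2$, or that $n\ge3$ and Theorem~\ref{th:1} holds in dimension $n-1$. For every $\sln$ invariant valuation $\Phi$ on $\cP^n$, there are $c\in\R$ and a Cauchy function $\phi$ such that
\begin{equation}\label{onbases}
\Phi(F)=c+\phi\big(V_n([0,F])\big)
\end{equation}
for every base $F$.
\end{lemma}

\begin{proof}
Define a valuation on $\cP^{n-1}$ by $Z(K)=\Phi(K\times\{n\})$. For $A\in\SL(n-1)$ and $b\in\R^{n-1}$, the map $(y,t)\mapsto(Ay+tb/n,\,t)$ belongs to $\sln$ and sends $K\times\{n\}$ to $(AK+b)\times\{n\}$. So $Z$ is invariant under $\SL(n-1)$ and under translations. We claim that there are $c\in\R$ and a Cauchy function $\phi$ with
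\begin{equation}\label{blaschke}
Z(K)=c+\phi\big(V_{n-1}(K)\big)\qquad\text{for all }K\in\cP^{n-1}.
\end{equation}
By translation invariance, it is enough to consider one translate of each $K$.

If $n=2$, put $c=Z(\{0\})$ and $\phi(s)=Z([0,s])-c$. Cutting the interval $[0,s+t]$ at $s$ gives $\phi(s+t)=\phi(s)+\phi(t)$, which proves \eqref{blaschke}. If $n\ge3$, the hypothesis gives $Z=c\,V_0+c'\varepsilon+\phi\circ V_{n-1}$ on $\cP_0^{n-1}$. For $v\ne0$, the segments $[0,2v]$ and $[-v,v]$ are translates of each other, while $\varepsilon$ takes the values $0$ and $-1$ on them. Hence $c'=0$, and \eqref{blaschke} holds again.

A pyramid of height $n$ over $K$ has volume $V_{n-1}(K)$. Thus \eqref{blaschke} is \eqref{onbases} for bases in $\R^{n-1}\times\{n\}$. Since $n\ge2$, the group $\sln$ is transitive on non-zero linear forms, so every base has an $\sln$ image in this hyperplane. Both sides of \eqref{onbases} are invariant, and the lemma follows.
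\end{proof}

We now prove the theorem by induction on $n\ge2$. Both for $n=2$ and in the induction step, the hypothesis of Lemma~\ref{le:step} is satisfied. Let $\Psi$ be an $\sln$ invariant valuation on $\cpni$. By Lemma~\ref{le:hull}, we may apply Lemma~\ref{le:step} to $\Phi(P)=\Psi([0,P])$. This yields $c_0\in\R$ and a Cauchy function $\psi$ with
$$\Psi([0,F])=c_0+\psi\big(V_n([0,F])\big)$$
for every base $F$. Put $c_0'=\Psi(\{0\})-c_0$. Since $\varepsilon(\{0\})=1$ and $\varepsilon([0,F])=0$, the valuation
$$\Psi-c_0\,V_0-c_0'\,\varepsilon-\psi\circ V_n$$
vanishes on $\{0\}$ and on all pyramids $[0,F]$. By Lemma~\ref{le:pyramid}, it is zero. \qed

\section{Proof of Theorem \ref{th:2}}

Each of the five terms in the theorem is an $\sln$ invariant valuation on $\cP^n$. For $\varepsilon$ this is Lemma~\ref{le:eps}, for $\phi(V_n([0,P]))$ it follows from Lemma~\ref{le:hull}, and for the others it is clear. The converse requires one more reduction.

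\begin{lemma}\label{le:base}
If a valuation $\Psi$ on $\cP^n$ vanishes on $\cpni$ and on every base, then $\Psi=0$.
\end{lemma}

\begin{proof}
Every $P\in\cP^n$ has the form
$$P=Q\cap\{\ell_1\ge1\}\cap\dots\cap\{\ell_m\ge1\}$$
with $Q\in\cpni$ and $m\ge0$. Indeed, take $Q=[0,P]$ and those defining inequalities of $P$ that fail at the origin; the remaining ones hold on all of $Q$. We show by induction on $m$ that $\Psi$ vanishes on all sets of this form, the case $m=0$ being assumed.

For $m\ge1$, let $R$ be the set obtained by omitting $\ell_m\ge1$. By \eqref{cut},
$$\Psi(P)=\Psi(R)+\Psi(R\cap\{\ell_m=1\})-\Psi(R\cap\{\ell_m\le1\}).$$
The middle set is a base or is empty. The first and third terms vanish by the induction hypothesis, applied with $Q$ and with $Q\cap\{\ell_m\le1\}\in\cpni$, respectively.
\end{proof}

Let $\Psi$ be an $\sln$ invariant valuation on $\cP^n$. Since Theorem~\ref{th:1} is proved, Lemma~\ref{le:step} applies in every dimension. It provides $c_0\in\R$ and a Cauchy function $\phi$ such that the $\sln$ invariant valuation
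$$\Psi'(P)=\Psi(P)-c_0\,V_0(P)-\phi\big(V_n([0,P])\big)$$
vanishes on all bases. Theorem~\ref{th:1}, applied to the restriction of $\Psi'$ to $\cpni$, provides $d_0,c_0'\in\R$ and a Cauchy function $\psi$ such that the valuation
$$\Psi''(P)=\Psi'(P)-d_0\,\1_P(0)-c_0'\,\varepsilon(P)-\psi\big(V_n(P)\big)$$
vanishes on $\cpni$. A base misses the origin and has volume zero, so $\Psi''$ still vanishes on all bases. By Lemma~\ref{le:base}, $\Psi''=0$, which is the asserted representation. \qed

\end{document}
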